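\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipA}[2]{\langle #1,#2\rangle_{A_\theta}}

\title[Invariant Gaussians and noncommutative tori]
{Invariant Gaussians and finite group actions on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chakraborty and Luef that the
metaplectic action makes the Bott class of a noncommutative torus a finitely
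generated projective module over the crossed product by a finite cyclic group.
The group acts by permuting the time-frequency shifts of one Gaussian. The proof
needs neither the theory of the metaplectic group nor Morita equivalence, and it
works for all finite groups.
\end{abstract}

\maketitle

\section{Introduction}

A real skew-symmetric $n\times n$ matrix $\theta$ determines a noncommutative
torus $A_\theta$, the universal C*-algebra of unitaries $U_l$, $l\in\Z^n$, with
\begin{equation}\label{eq:torus}
U_kU_l=e^{\pi i\,k^t\theta l}\,U_{k+l}.
\end{equation}
Each $W\in GL_n(\Z)$ with $W^t\theta W=\theta$ gives an automorphism
$\alpha_W(U_l)=U_{Wl}$. For a finite group $F$ of such matrices, the crossed
product $A_\theta\rtimes F$ is known as a noncommutative orbifold. If $n=2m$ and
$\theta$ is invertible, Rieffel \cite{Ri} completes the Schwartz space
$\Sw(\R^m)$ to a projective $A_\theta$-module $\E$, the Bott class. One would
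like $\E$ to be a projective module over the orbifold as well.

For $n=2$ this was achieved with explicit integral transforms by Walters
\cite{Wa00,Wa04} and by Echterhoff, L\"uck, Phillips and Walters \cite{ELPW}.
Chakraborty and Luef \cite[Theorems 1.1 and 5.4]{CL} then proved the following
result in every even dimension, for cyclic $F$.

\begin{thm}\label{thm:intro}
Let $\theta$ be an invertible real skew-symmetric matrix of size $n=2m$, and let
$F\subset GL_n(\Z)$ be a finite group with $W^t\theta W=\theta$ for all $W\in F$.
Then $F$ acts on $\Sw(\R^m)$ by metaplectic operators. Every such action extends
to $\E$, making it an $F$-equivariant finitely generated projective
$A_\theta$-module and a finitely generated projective
$A_\theta\rtimes F$-module.
\end{thm}

The proof in \cite{CL} starts from the metaplectic double cover and from three
families of generators of the symplectic group. Covariance is checked family by
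family for the standard form and then transported to general $\theta$. Finally
the operator is rescaled to have the correct order, which is where $F$ must be
cyclic. Chakraborty \cite{Ch} uses that theorem as an input to treat further
modules. Recently Chakraborty and Kundu \cite{CK}, working with more general
bimodules and with $1\notin\operatorname{spec}(W)$, have avoided the generators.
They obtain the operator, and the invariance of the Schwartz space, from theorems
of Weil \cite{We}, and again correct its order afterwards. All these papers rely
on Rieffel's Morita equivalence theorem.

We construct the action of $F$ directly. There is a Gaussian $g$ whose
time-frequency shifts $g_z$, $z\in\R^n$, have $F$-invariant inner products, and
we put
\[
\mu_W\,g_z=g_{Wz}.
\]
Unitarity, the group law and covariance can be read off from this formula. So no
existence theorem for metaplectic operators is needed, and there is no central
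extension to split. The invariance of the Schwartz space and the projectivity of
$\E$ both follow from Fourier inversion.

The ingredients are classical. The formula for $\mu_W$ is the action of the
unitary group on Bargmann's space \cite{Ba}, \cite[Chapter 4]{Fo}, written in
terms of coherent states. Gaussians in Heisenberg modules were used by Boca
\cite{Bo} for the automorphism of order four, and they are the theta vectors of
Schwarz \cite{Sc}. Closest to our point of view is the work of Chang-Young and
Kim \cite{CYK}, who form the crossed product by the stabiliser of a given complex
structure and observe that the quantum theta function is invariant. What we add
is the proof of Theorem \ref{thm:intro} by these means alone. It occupies
Sections \ref{sec:tori}--\ref{sec:orbifolds}, and Section \ref{sec:two} is an
example.

\medskip
Notation: we write $e(s)=e^{2\pi is}$, $\Sw=\Sw(\R^m)$ and
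$J=\begin{psmallmatrix}0&I_m\\-I_m&0\end{psmallmatrix}$. The inner product of
$L^2=L^2(\R^m)$ is $\ip fh=\int f\bar h$.

\section{Heisenberg modules over noncommutative tori}\label{sec:tori}

We recall the definition of $\E$ from \cite{Ri} and \cite[Section 3]{CL}. Fix any
real matrix $T$ with $T^tJT=\theta$. For $z\in\R^n$ we always write
$Tz=(p,q)\in\R^m\times\R^m$, and we normalise Lebesgue measure by $dz=dp\,dq$.
The time-frequency shifts
\[
(fU_z)(x)=e\bigl(q\cdot(x-p/2)\bigr)\,f(x-p)
\]
are unitaries on $L^2$, written on the right, and they satisfy
\begin{equation}\label{eq:weyl}
(fU_z)U_w=e(z^t\theta w/2)\,fU_{z+w}.
\end{equation}
We abbreviate $f_z=fU_z$. For $f\in\Sw$ the map $z\mapsto f_z$ is continuous into
$\Sw$, and each Schwartz seminorm of $f_z$ grows at most polynomially in $z$. For
$f,h\in\Sw$ the coefficient
\begin{equation}\label{eq:coeff}
\ip f{h_z}=\int_{\R^m} f(x+p/2)\,\overline{h(x-p/2)}\,e(-q\cdot x)\,dx
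\end{equation}
is a partial Fourier transform of a Schwartz function of $(x,p)$. It is therefore
a Schwartz function of $z$, depending continuously on $f$ and $h$.

Restricted to $\Z^n$, \eqref{eq:weyl} is the relation \eqref{eq:torus}. The Bott
class $\E$ is the right Hilbert $A_\theta$-module obtained by completing $\Sw$
for the inner product
\begin{equation}\label{eq:inner}
\ipA fh=\sum_{l\in\Z^n}\ip h{fU_l}\,U_l .
\end{equation}
(This is positive because the canonical faithful trace $\tau$ satisfies
$\tau(a^*\ipA ff\,a)=\|fa\|_2^2$ for all finite sums $a=\sum a_lU_l$.) The
inclusion $\Sw\to\E$ is continuous, since $\|f\|_\E^2\le\sum_l|\ip f{f_l}|$.

Our analytic tool is the inversion formula of the short-time Fourier transform
(cf.\ \cite[Chapter 3]{Gr}).

\begin{lem}\label{lem:inv}
For $f,g,h\in\Sw$,
\begin{equation}\label{eq:inv}
\int_{\R^n}\ip f{g_z}\,h_z\,dz=\ip hg\,f ,
\end{equation}
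and the integral converges absolutely in every Schwartz seminorm.
\end{lem}

\begin{proof}
The integral converges because $\ip f{g_z}$ decays rapidly, while the seminorms
of $h_z$ grow polynomially. Put $u_p(y)=f(y)\overline{g(y-p)}$. The value of the
integrand at $x$ is $\widehat{u_p}(q)\,e(q\cdot x)\,h(x-p)$. By Fourier inversion
its integral over $q$ is $f(x)\overline{g(x-p)}h(x-p)$. Now integrate over $p$.
\end{proof}

Periodising this formula, a familiar device in Gabor analysis (cf.\
\cite{DG}, and \cite{Lu} for the link with Heisenberg modules), shows that $\E$
is projective.

\begin{prp}[Rieffel]\label{prp:basis}
There are $\xi_1,\dots,\xi_r\in\E$ and $A_\theta$-linear maps
$\lambda_j:\E\to A_\theta$ such that $\xi=\sum_j\xi_j\lambda_j(\xi)$ for all
$\xi\in\E$. Thus $\E$ is finitely generated and projective over $A_\theta$.
\end{prp}

\begin{proof}
Take $g\in\Sw$ with $\|g\|_2=1$. The $A_\theta$-linear operators
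$\Theta_z\xi=g_z\ipA{g_z}\xi$ on $\E$ depend norm-continuously on $z$. For
$f\in\Sw$,
\[
\Theta_zf=\sum_{l\in\Z^n}\ip f{g_zU_l}\,g_zU_l
         =\sum_{l\in\Z^n}\ip f{g_{z+l}}\,g_{z+l},
\]
since the phases from \eqref{eq:weyl} cancel. By \eqref{eq:inv} we get
$\int_{[0,1]^n}\Theta_z\,dz=\id$ on $\Sw$, and hence on $\E$. So some Riemann sum
$R=\sum_jc_j\Theta_{z_j}$ satisfies $\|R-\id\|<1$ and is invertible. Take
$\xi_j=c_jR^{-1}g_{z_j}$ and $\lambda_j(\xi)=\ipA{g_{z_j}}\xi$.
\end{proof}

\section{An invariant Gaussian}\label{sec:gauss}

From now on $F$ is as in Theorem \ref{thm:intro}. The proof of the next lemma
begins with the usual construction of a compatible metric by polar decomposition.

\begin{lem}\label{lem:gauss}
There is $g\in\Sw$ with $\|g\|_2=1$ such that $\ip g{g_{Wz}}=\ip g{g_z}$ for all
$W\in F$ and $z\in\R^n$.
\end{lem}

\begin{proof}
The finite group $\Gamma=TFT^{-1}$ preserves the form $J$ and the inner product
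$Q=\sum_{S\in\Gamma}S^tS$. Hence it commutes with $K=Q^{-1}J$, which is
invertible and skew-adjoint for $Q$. Let $P$ be the square root of $-K^2$ that is
positive for $Q$. It commutes with $K$ and with $\Gamma$. So $G=QP$ is a
$\Gamma$-invariant positive definite symmetric form, and
$(G^{-1}J)^2=P^{-2}K^2=-I$. Equivalently, $G^{-1}=J^tGJ$.

Completing the square in $q$, write
\[
(p,q)\cdot G(p,q)=p\cdot Yp+(q-Xp)\cdot Y'(q-Xp)
\]
with $X$ real and $Y,Y'$ positive definite symmetric. The top block rows of
$G^{-1}$ and of $J^tGJ$ are then $(Y^{-1},\,Y^{-1}X^t)$ and $(Y',\,Y'X)$. Hence
$Y'=Y^{-1}$ and $X=X^t$. Set
\[
g(x)=\det(2Y)^{1/4}\,e\bigl(\tfrac12\,x\cdot(X+iY)x\bigr).
\]
For this function \eqref{eq:coeff} is a Gaussian integral:
\begin{align*}
\ip g{g_z}
&=\det(2Y)^{1/2}\,e^{-\frac\pi2p\cdot Yp}
  \int_{\R^m}e^{-2\pi x\cdot Yx}\,e\bigl(-(q-Xp)\cdot x\bigr)\,dx\\
&=\exp\bigl(-\tfrac\pi2\,Tz\cdot GTz\bigr).
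\end{align*}
The last expression is $F$-invariant and equals $1$ at $z=0$.
\end{proof}

\section{Heisenberg modules over noncommutative orbifolds}\label{sec:orbifolds}

We use the standard description of metaplectic operators as intertwiners
\cite{We,Fo}. Remark \ref{rmk:integral} verifies that these are the operators
defined in \cite{CL} by integral formulas.

\begin{dfn}
Let $W$ be a real matrix with $W^t\theta W=\theta$. A \emph{metaplectic operator}
for $W$ (or for the symplectic matrix $TWT^{-1}$) is a unitary $M$ on $L^2$ with
\begin{equation}\label{eq:cov}
M(fU_z)=(Mf)U_{Wz}\qquad(f\in L^2,\ z\in\R^n).
\end{equation}
A \emph{metaplectic action} of $F$ is a unitary representation $\mu$ of $F$ on
$L^2$ in which each $\mu_W$ is a metaplectic operator for $W$.
\end{dfn}

The matrix $W$ determines $M$ up to a phase. Indeed, the quotient $N$ of two such
operators commutes with all $U_z$. Formula \eqref{eq:inv} extends by continuity
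to $h\in L^2$, so for $f,g\in\Sw$ with $\|g\|_2=1$,
\begin{equation}\label{eq:unique}
Nf=N\int\ip f{g_z}\,g_z\,dz=\int\ip f{g_z}\,(Ng)_z\,dz=\ip{Ng}g\,f.
\end{equation}

We write elements of $A_\theta\rtimes F$ as sums $\sum_Wa_W\delta_W$, where
$\delta_Wa=\alpha_W(a)\delta_W$. Here is Theorem \ref{thm:intro} in detail.

\begin{thm}\label{thm:main}
The group $F$ has a metaplectic action. Every metaplectic action $\mu$ preserves
$\Sw$ and extends from $\Sw$ to an action on $\E$ with
\begin{equation}\label{eq:equiv}
\mu_W(\xi a)=\mu_W(\xi)\,\alpha_W(a),\qquad
\ipA{\mu_W\xi}{\mu_W\eta}=\alpha_W\bigl(\ipA\xi\eta\bigr).
\end{equation}
The module $\E$ is finitely generated and projective over $A_\theta$, and also
over $A_\theta\rtimes F$ for the right action
$\xi\cdot a\delta_W=\mu_W^{-1}(\xi a)$.
\end{thm}

\begin{proof}
\textbf{First part (the action).} Take $g$ from Lemma \ref{lem:gauss}. By
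\eqref{eq:weyl},
\[
\ip{g_z}{g_w}=e(w^t\theta z/2)\,\ip g{g_{w-z}},
\]
so $\ip{g_{Wz}}{g_{Ww}}=\ip{g_z}{g_w}$ for $W\in F$. By \eqref{eq:inv} the
vectors $g_z$ span a dense subspace of $L^2$. Hence there is a unique unitary
$\mu_W$ with
\[
\mu_W\,g_z=g_{Wz}\qquad(z\in\R^n),
\]
and evidently $\mu_V\mu_W=\mu_{VW}$. For $M=\mu_W$ and $f=g_w$, both sides of
\eqref{eq:cov} equal $e(w^t\theta z/2)\,g_{W(w+z)}$. So $\mu$ is a metaplectic
action. For $f\in\Sw$, applying $\mu_W$ to \eqref{eq:inv} gives
\[
\mu_Wf=\int_{\R^n}\ip f{g_z}\,g_{Wz}\,dz ,
\]
which converges in $\Sw$ for the same reason as \eqref{eq:inv}. Thus $\mu$
preserves $\Sw$, and by \eqref{eq:unique} so does every metaplectic action.

\smallskip
\textbf{Second part (the module).} Let $\mu$ be any metaplectic action. For
$f,h\in\Sw$, replace $l$ by $Wl$ in \eqref{eq:inner} and use \eqref{eq:cov}:
\[
\ipA{\mu_Wf}{\mu_Wh}=\sum_l\ip{\mu_Wh}{\mu_W(fU_l)}\,U_{Wl}
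=\alpha_W\bigl(\ipA fh\bigr).
\]
So each $\mu_W$ is isometric for the norm of $\E$, and $\mu$ extends to $\E$. By
linearity and continuity, \eqref{eq:cov} and the last display give
\eqref{eq:equiv}. The first identity in \eqref{eq:equiv} says that
$(\xi\delta_W)a=(\xi\alpha_W(a))\delta_W$, so $\E$ is a right
$A_\theta\rtimes F$-module.

Finally we average the maps $\lambda_j$ of Proposition \ref{prp:basis}, as in
Maschke's theorem (cf.\ \cite[Proposition 4.5]{ELPW}):
\[
\Lambda_j(\xi)=\frac1{|F|}\sum_{W\in F}\lambda_j(\xi\delta_W^{-1})\,\delta_W
\ \in A_\theta\rtimes F .
\]
Each summand is $A_\theta$-linear in $\xi$, and the substitution $W\mapsto WV$
gives $\Lambda_j(\xi\delta_V)=\Lambda_j(\xi)\delta_V$. Moreover
\[
\sum_j\xi_j\Lambda_j(\xi)=\frac1{|F|}\sum_{W\in F}(\xi\delta_W^{-1})\delta_W=\xi .
\]
So $\E$ is a direct summand of the free module $(A_\theta\rtimes F)^r$.
\end{proof}

\begin{rmk}\label{rmk:integral}
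In \cite{CL}, following \cite{Go}, the metaplectic operator of $TWT^{-1}$ is
defined up to a phase as follows. One writes the matrix as a product of
symplectic matrices $S=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}$ with $B$
invertible, and composes the corresponding operators
\begin{gather*}
\F_Sf(x)=|\det B|^{-1/2}\int_{\R^m}e\bigl(\Phi(x,y)\bigr)f(y)\,dy,\\
\Phi(x,y)=\tfrac12\,x\cdot DB^{-1}x-y\cdot B^{-1}x+\tfrac12\,y\cdot B^{-1}Ay .
\end{gather*}
These are unitary by Plancherel's theorem. As $S$ is symplectic, $DB^{-1}$ and
$B^{-1}A$ are symmetric and $C=DB^{-1}A-(B^{-1})^t$. So if $(p',q')=S(p,q)$, then
$\nabla\Phi(p',p)=(q',-q)$. The difference of squares formula
$\Phi(u)-\Phi(v)=\nabla\Phi(u-v)\cdot\frac{u+v}2$ now gives
\[
\Phi(x,y+p)+q\cdot(y+p/2)=\Phi(x-p',y)+q'\cdot(x-p'/2).
\]
Applying $e(\cdot)$ and integrating against $f(y)$, we obtain
$\F_S(fU_z)=(\F_Sf)U_{T^{-1}STz}$. Hence the composite satisfies \eqref{eq:cov},
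and by \eqref{eq:unique} it is $\mu_W$ up to a phase. Theorem \ref{thm:main}
therefore covers the action of \cite{CL} for every admissible choice of phase.
The inverse in $\xi\delta_W=\mu_W^{-1}\xi$ only converts a left action into a
right action.
\end{rmk}

\section{The 2-dimensional case}\label{sec:two}

The action built in the first part of the proof fixes $g$, and this determines
the phases in the integral formulas. Let $\theta=sJ$ with $s>0$, and take
\[
T=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad
W=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad
S=TWT^{-1}=\begin{pmatrix}1&-s\\1/s&0\end{pmatrix}.
\]
The matrix $W$ has order six and preserves $z_1^2-z_1z_2+z_2^2$. Accordingly, in
Lemma \ref{lem:gauss} we have $X+iY=\rho/s$ with $\rho=e^{\pi i/3}$. Since
\[
\frac{\F_Sg(0)}{g(0)}=s^{-1/2}\int_\R e^{\pi i(\rho-1)y^2/s}\,dy=e^{-\pi i/12},
\]
we find
\[
\mu_Wf(x)=e^{\pi i/12}\,s^{-1/2}\int_\R e\Bigl(\frac{2xy-y^2}{2s}\Bigr)f(y)\,dy .
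\]
This is the hexic transform of \cite{Wa04,ELPW}, including its constant
$i^{1/6}$. Its sixth power is the identity because $W^6=I$.

\begin{thebibliography}{99}

\bibitem{Ba} V.~Bargmann.
On a Hilbert space of analytic functions and an associated integral transform.
\emph{Comm. Pure Appl. Math.}, 14:187--214, 1961.

\bibitem{Bo} F.~P.~Boca.
Projections in rotation algebras and theta functions.
\emph{Comm. Math. Phys.}, 202:325--357, 1999.

\bibitem{Ch} S.~Chakraborty.
Tracing projective modules over noncommutative orbifolds.
arXiv:2102.07691.

\bibitem{CK} S.~Chakraborty and P.~K.~Kundu.
Equivariant Morita equivalence for finite cyclic group actions on noncommutative
tori. arXiv:2610.38695.

\bibitem{CL} S.~Chakraborty and F.~Luef.
Metaplectic transformations and finite group actions on noncommutative tori.
\emph{J. Operator Theory}, 82:147--172, 2019. arXiv:1705.11194.

\bibitem{CYK} E.~Chang-Young and H.~Kim.
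Symmetry of quantum torus with crossed product algebra.
arXiv:math-ph/0501007.

\bibitem{DG} M.~D\"orfler and K.~Gr\"ochenig.
Time-frequency partitions and characterizations of modulation spaces with
localization operators.
\emph{J. Funct. Anal.}, 260:1903--1924, 2011.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C.~Phillips, and S.~Walters.
The structure of crossed products of irrational rotation algebras by finite
subgroups of $\mathrm{SL}_2(\Z)$.
\emph{J. Reine Angew. Math.}, 639:173--221, 2010.

\bibitem{Fo} G.~B.~Folland.
\emph{Harmonic Analysis in Phase Space}.
Princeton University Press, 1989.

\bibitem{Go} M.~de Gosson.
\emph{Symplectic Methods in Harmonic Analysis and in Mathematical Physics}.
Birkh\"auser, Basel, 2011.

\bibitem{Gr} K.~Gr\"ochenig.
\emph{Foundations of Time-Frequency Analysis}.
Birkh\"auser, Boston, 2001.

\bibitem{Lu} F.~Luef.
Projective modules over noncommutative tori are multi-window Gabor frames for
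modulation spaces.
\emph{J. Funct. Anal.}, 257:1921--1946, 2009.

\bibitem{Ri} M.~A.~Rieffel.
Projective modules over higher-dimensional noncommutative tori.
\emph{Canad. J. Math.}, 40:257--338, 1988.

\bibitem{Sc} A.~Schwarz.
Theta-functions on noncommutative tori.
arXiv:math/0107186.

\bibitem{Wa00} S.~Walters.
Chern characters of Fourier modules.
\emph{Canad. J. Math.}, 52:633--672, 2000.

\bibitem{Wa04} S.~Walters.
Periodic integral transforms and C*-algebras.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 26:55--61, 2004.

\bibitem{We} A.~Weil.
Sur certains groupes d'op\'erateurs unitaires.
\emph{Acta Math.}, 111:143--211, 1964.

\end{thebibliography}
\end{document}
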